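\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\BL}{BL}
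\DeclareMathOperator{\co}{co}

\title{Blocking duality for $p$-modulus on infinite networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albin, Clemens, Fernando and Poggi-Corradini proved that the $p$-modulus of a finite family of objects on a finite network is reciprocal to the $q$-modulus of its Fulkerson blocker. We remove both finiteness assumptions. On any countable network, and for $1\le p\le\infty$, the identity holds unchanged for every family of finite objects, and more generally under a sharp domination condition. For arbitrary families the unchanged identity is false. However, every family has an essential blocker, unique up to a family of modulus zero, for which both the identity and Fulkerson's theorem hold with no hypothesis.

We also prove blocking duality for the spanning trees of any countable connected graph, by means of a weighted fractional form of the Tutte--Nash-Williams theorem. Finally, we obtain Lov\'asz-type lower bounds, with optimal constants, for the expected $p$-modulus of a randomly weighted graph for all $1\le p<\infty$.
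\end{abstract}

\maketitle

\section{Introduction}

The $p$-modulus of a family of objects on a network is the least energy of a density that gives every object length at least one. This definition makes sense on infinite graphs, where it applies to families of quite different kinds:
\begin{itemize}
\item[-] {\it Finite objects.} These include paths between two sets, cycles and Steiner trees. There may be infinitely many constraints, but each involves finitely many edges.
\item[-] {\it Rays.} The modulus of the rays from a vertex of a locally finite graph measures its capacity relative to infinity. The objects are infinite, but compactness is available.
\item[-] {\it Spanning trees.} Here the objects are infinite, and a limit of objects need not contain an object.
\end{itemize}
For a finite family $\Ga$ on a finite graph, Albin, Clemens, Fernando and Poggi-Corradini \cite[Theorem 3.7]{ACFP} proved that
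\begin{equation}\label{eq:intro}
\Mod_{p,\si}(\Ga)^{1/p}\Mod_{q,\hat\si}(\hat\Ga)^{1/q}=1.
\end{equation}
Here $q$ is conjugate to $p$, $\hat\si=\si^{-q/p}$, and the Fulkerson blocker $\hat\Ga$ is the set of extreme admissible densities. Their theorem builds on Fulkerson \cite{Ful}, and the case $p=2$ is essentially due to Lov\'asz \cite{Lov}. Subsequent developments, such as \cite{OA,TP,TP2}, stay with finite ground sets.

On infinite networks, the results we know of concern particular families or other dualities. Nakamura and Yamasaki \cite{NY} proved reciprocal relations for paths and cuts in locally finite networks, Aharoni et al.\ \cite{ABGPS} proved the max-flow min-cut theorem for countable networks, and Prasain \cite{Pra} studied rays in trees. Rademacher, Toriello and Vielma \cite{RTV} gave conditions for complementary slackness and integrality in infinite covering polyhedra. The closest general result is the duality between modulus and probability measures of Ambrosio, Di Marino and Savar\'e \cite{ADS}. It yields the inequality $\le$ in \eqref{eq:intro} for Borel families of edge sets. The opposite inequality requires the admissible set to have enough extreme points, and in infinite dimensions it may have none.

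Our aim is to extend blocking duality to all families on all countable networks, for $1\le p\le\infty$. Section~\ref{sec:prelim} sets up the framework. The results are as follows.
\begin{itemize}
\item In Section~\ref{sec:dominated} we prove \eqref{eq:intro}, with the formula for the extremal densities, for \emph{dominated} families (Theorem~\ref{thm:dominated}). These include all families of finite objects, whatever the weights.
\item In Section~\ref{sec:sharp} we show that the hypothesis is sharp. For example, \eqref{eq:intro} holds for every family of edge sets if and only if $\sum_e\hat\si(e)<\infty$. It can fail even when every single object has positive modulus.
\item In Section~\ref{sec:general} we prove the main result, Theorem~\ref{thm:main}. Every family $\Ga$, measurable or not, has an \emph{essential blocker} $\Ga^\flat$, which is unique up to modulus zero and equals $\hat\Ga$ in the dominated case. It always satisfies \eqref{eq:intro} and the analogue of Fulkerson's theorem.
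\item In Section~\ref{sec:examples} we show that the ordinary blocker suffices, for all weights, for compact families and for spanning trees. The second case rests on a fractional tree packing theorem for countable graphs (Theorem~\ref{thm:packing}), whose integral counterpart is false.
\item In Section~\ref{sec:random} we return to the random weights of \cite[Section 8]{ACFP}, and obtain lower bounds with optimal constants for all $1\le p<\infty$ (Theorem~\ref{thm:random}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Modulus on Countable Networks}

Let $G=(V,E,\si)$ be a graph with at most countably many vertices and edges, and with weights $0<\si(e)<\infty$. We do not assume local finiteness. An \emph{object} is identified with its usage vector $\ga\in\R_{\ge0}^E$, and a set of edges with its indicator. A \emph{family} is any subset $\Ga\subset\R_{\ge0}^E$, and $\overline\Ga$ is its closure in the product topology. Write $\ip xy=\sum_ex(e)y(e)$, allowing the value $\infty$ for nonnegative vectors. The \emph{admissible set} and the \emph{Fulkerson blocker} of $\Ga$ are
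\[
\Adm(\Ga)=\{\rho\in\R_{\ge0}^E:\ip\ga\rho\ge1\ \ \forall\ga\in\Ga\},\qquad \hat\Ga=\ext(\Adm(\Ga)).
\]

Fix $1\le p\le\infty$, with conjugate exponent $q$. Put $\|\rho\|=(\sum_e\si(e)|\rho(e)|^p)^{1/p}$ if $p<\infty$, and $\|\rho\|=\sup_e\si(e)|\rho(e)|$ if $p=\infty$. Let $X$ be the space of vectors of finite norm and $X_+$ its positive cone. Define
\[
M(\Ga)=\inf\{\|\rho\|:\rho\in\Adm(\Ga)\}\in[0,\infty].
\]
The \emph{modulus} $\Mod_{p,\si}(\Ga)$ is $M(\Ga)^p$ if $p<\infty$, and $M(\Ga)$ if $p=\infty$.

The dual weights are $\hat\si=\si^{-q/p}$ if $1<p<\infty$, and $\hat\si=\si^{-1}$ otherwise. A subscript or prefix $*$ indicates that $(p,\si)$ is replaced by $(q,\hat\si)$, and we write $Y$ for $X_*$. H\"older's inequality reads $|\ip\eta\rho|\le\|\eta\|_*\|\rho\|$. The \emph{weak topology} on $X$ will mean the one induced by $Y$, and vice versa. If $p<\infty$, convex subsets of $X$ have the same weak and norm closures. For a strictly positive vector $w$, the space $\ell^1(w)$ has norm $\ip w{|x|}$.

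Let $A(\Ga)$ be the weak closure of $\Adm(\Ga)\cap X$. If $\Ga\subset Y$, then $A(\Ga)=\Adm(\Ga)\cap X$. In all cases
\begin{equation}\label{eq:MA}
M(\Ga)=\inf\{\|\rho\|:\rho\in A(\Ga)\}.
\end{equation}
This is clear if $p<\infty$. If $p=\infty$ and $0<c<M(\Ga)$, then $c/\si$ is not admissible, so
\begin{equation}\label{eq:short}
\|\ga\|_*<1/c\quad\text{for some }\ga\in\Ga.
\end{equation}
The inequality $\ip\ga\rho\ge1$ persists on $A(\Ga)$, and \eqref{eq:MA} follows. When $1<p<\infty$ and $M(\Ga)<\infty$, the set $A(\Ga)$ has a unique element of least norm, the \emph{extremal density}.

\begin{definition}
A family $\Delta$ is \emph{reciprocal} to $\Ga$ if
\begin{equation}\label{eq:duality}
M_*(\Delta)=1/M(\Ga),
\end{equation}
where $1/0=\infty$ and $1/\infty=0$, and if, in case $1<p<\infty$ and $0<M(\Ga)<\infty$, the extremal densities $\rho^*\in A(\Ga)$ and $\eta^*\in A_*(\Delta)$ satisfy
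\begin{equation}\label{eq:extremal}
\eta^*(e)=\frac{\si(e)\rho^*(e)^{p-1}}{\Mod_{p,\si}(\Ga)}\qquad\forall e\in E.
\end{equation}
\end{definition}

In these terms, \cite[Theorem 3.7]{ACFP} says that $\hat\Ga$ is reciprocal to $\Ga$ when $E$ and $\Ga$ are finite.

\subsection{Exceptional and dominated families}

Following Fuglede \cite{Fug}, we call $\Ga$ \emph{exceptional} if $M(\Ga)=0$. Equivalently, some $h\in X_+$ has $\ip\ga h=\infty$ for all $\ga\in\Ga$; one obtains $h$ by summing admissible densities of norms at most $2^{-n}$. Removing an exceptional subfamily does not change $A(\Ga)$, since $\rho+\ep h\to\rho$ as $\ep\to0$.

\begin{definition}
A family $\Ga$ is \emph{dominated} if there is $w\in Y_+$ such that each $\ga\in\Ga$ satisfies $\ga\le C_\ga w$ for some finite constant $C_\ga$.
\end{definition}

The space $Y$ contains strictly positive vectors. So $w$ can be taken strictly positive, and every family of finitely supported objects is dominated. Every countable set $\{w_n\}\subset Y_+$ is dominated, by $\sum_n2^{-n}w_n/(1+\|w_n\|_*)$. Consequently,
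\begin{equation}\label{eq:dense}
\text{every subset of $Y_+$ has a dominated norm-dense subset.}
\end{equation}
Indeed, $Y$ is separable if $q<\infty$, and $\si$ dominates all of $Y_+$ if $q=\infty$.

\subsection{Blockers, dominants and extreme points}

For $S\subset X_+$, let $\BL(S)=\Adm(S)\cap Y$, and let $\Dom(S)$ be the weak closure of $\co(S)+X_+$. The following is a standard form of the bipolar theorem.

\begin{lemma}\label{lem:bipolar}
For every $S\subset X_+$ we have $\BL_*(\BL(S))=\Dom(S)$.
\end{lemma}

\begin{proof}
If $S$ is empty, so are both sides. Suppose it is not. The inclusion $\supset$ is clear. If $x\in X_+\setminus\Dom(S)$, some $f\in Y$ satisfies $\ip fx<c:=\inf_{\Dom(S)}\ip f\cdot$. Since this infimum is finite, $f\ge0$, and hence $c>0$. Then $f/c\in\BL(S)$ and $\ip{f/c}x<1$.
\end{proof}

We shall use Lindenstrauss's theorem \cite{Lin} that every closed bounded convex subset of $\ell^1$ is the closed convex hull of its extreme points. Part (b) below is a noncompact variant of Milman's converse to the Krein--Milman theorem.

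\begin{lemma}\label{lem:extreme}
Let $w$ be strictly positive, and let $K\subset\ell^1(w)_+$ be closed and convex.
\begin{itemize}
\item[(a)] If $\ip wx<1$ for some $x\in K$, then $\ip wx<1$ for some $x\in\ext(K)$.
\item[(b)] If $K$ is the closure of $\co(S)+\ell^1(w)_+$, then $\ext(K)$ lies in the norm closure of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $K_1=\{x\in K:\ip wx\le1\}$ is closed, bounded and convex. By Lindenstrauss's theorem, it has an extreme point $x$ with $\ip wx<1$. Any segment in $K$ centered at $x$ lies in $K_1$ once it is shortened enough. So $x\in\ext(K)$.

(b) Write $\|\cdot\|_w$ for the norm, and let $x\in\ext(K)$. There are $x_n\to x$ and finitely supported probability measures $\mu_n$ on $S$ whose barycenters are at most $x_n$. Since $\{x_n\}$ is relatively compact, there are finite sets $F_k$ with $\|x_n\one_{E\setminus F_k}\|_w\le4^{-k}$ for all $n,k\ge1$. The function
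\[
\phi(y)=\|y\|_w+\sum_{k\ge1}2^k\|y\one_{E\setminus F_k}\|_w
\]
has compact sublevel sets and is additive on the positive cone, so $\int\phi\,d\mu_n\le\|x_n\|_w+1$. By Prokhorov's theorem, a subsequence of $(\mu_n)$ converges weakly to a probability measure $\mu$ on the norm closure of $S$.

The barycenter $b$ of $\mu$ satisfies $b\le x$, by lower semicontinuity in each coordinate, and it lies in $K$. Both $x\pm(x-b)$ belong to $K$, so $b=x$. If some coordinate $y(e)$ were not $\mu$-a.s.\ constant, conditioning on $\{y(e)>x(e)\}$ and on its complement would express $x$ as a proper convex combination of two distinct points of $K$. Hence $\mu$ is the point mass at $x$.
\end{proof}

\subsection{The Probabilistic Interpretation}

The next proposition reduces reciprocity to a width-length inequality. It uses the following theorem \cite[Theorem 5.1]{ADS}. Let $\mathfrak m$ be a finite measure on a Polish space, let $1<p<\infty$, and let $\Sigma$ be a Borel family of finite measures. Then the $p$-th root of the $p$-modulus of $\Sigma$ with respect to $\mathfrak m$ is the supremum of $1/\|f\|_{L^q(\mathfrak m)}$ over all $f$ such that $f\mathfrak m$ is the barycenter of a probability measure on $\Sigma$.

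\begin{proposition}\label{prop:criterion}
Suppose that $\Ga\subset Y$, or that $\Ga$ is Borel and $\sup_{\ga\in\Ga}\ga(e)<\infty$ for each $e$. Let $\Delta\subset\Adm(\Ga)$ satisfy
\begin{equation}\label{eq:WL}
\ip\eta\rho\ge1\qquad\forall\eta\in\Adm(\Delta),\ \forall\rho\in\Adm(\Ga)\cap X.
\end{equation}
Then $\Delta$ is reciprocal to $\Ga$. Also, for any $\Ga\subset Y_+$ and $1<p<\infty$,
\begin{equation}\label{eq:co}
\inf\{\|\eta\|_*:\eta\in\co(\Ga)\}=1/M(\Ga).
\end{equation}
\end{proposition}

\begin{proof}
H\"older's inequality gives $\ge$ in both \eqref{eq:duality} and \eqref{eq:co}. For the converse, let $0<c<M(\Ga)$. It suffices to find $\eta\in\Adm(\Adm(\Ga))$ with $\|\eta\|_*\le1/c$. If $p=1$, take $\eta=\si/c$. If $p=\infty$, use \eqref{eq:short}.

Let $1<p<\infty$, and suppose first that $\Ga\subset Y$. If $\co(\Ga)$ missed the open ball of radius $1/c$ about $0$ in $Y$, separation would give $\rho\in X$ with $\|\rho\|\le c$ and $\ip\ga\rho\ge1$ on $\Ga$. Then $|\rho|$ would be admissible, contrary to $c<M(\Ga)$. So $\eta$ can be found in $\co(\Ga)$, which also proves \eqref{eq:co}.

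In the Borel case, choose $a\in\R_{>0}^E$ such that $\sum_ea(e)\sup_\ga\ga(e)$ and $\sum_e\si(e)a(e)^p$ are finite. Apply the quoted theorem on the discrete space $E$, with $\mathfrak m=\si a^p$ and $\Sigma=\{a\ga:\ga\in\Ga\}$. The substitution $\rho\mapsto\rho/a$ shows that $\Sigma$ has the same modulus as $\Ga$, and the density of $a\eta$ has $L^q(\mathfrak m)$-norm $\|\eta\|_*$. We obtain a probability measure on $\Ga$ whose barycenter $\eta$ has $\|\eta\|_*\le1/c$. Any such barycenter belongs to $\Adm(\Adm(\Ga))$.

Finally, in the setting of \eqref{eq:extremal}, inequality \eqref{eq:WL} passes to the norm closures. Thus $1\le\ip{\eta^*}{\rho^*}\le\|\eta^*\|_*\|\rho^*\|=1$, and the equality case of H\"older's inequality gives \eqref{eq:extremal}.
\end{proof}

\section{Blocking Duality and $p$-Modulus on Countable Networks}

\subsection{Dominated families}\label{sec:dominated}

\begin{theorem}\label{thm:dominated}
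Let $1\le p\le\infty$. If $\Ga$ is dominated, then $\hat\Ga$ is reciprocal to $\Ga$. In particular, this holds for every family of finitely supported objects and all weights.
\end{theorem}

\begin{remark}
It is not enough to look for extreme points in $X$. For the finite cuts separating the root of an unweighted binary tree from infinity, the blocker consists of the rays, and none of these has finite energy when $p<\infty$. We therefore work in an $\ell^1$ space built from the dual density.
\end{remark}

\begin{lemma}\label{lem:WL}
Let $\Ga$ be any family, $\eta\in\Adm(\hat\Ga)$ and $\rho\in\Adm(\Ga)$. Then $\ip\eta\rho\ge1$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Ga$ is dominated and $\rho\in X$;
\item[(b)] $\rho$ vanishes off a set $F\subset E$, and the admissible densities that vanish off $F$ form a closed set in the product topology.
\end{itemize}
\end{lemma}

\begin{proof}
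In case (a), let $F=E$ and let $w\in Y$ be a strictly positive dominating vector, so that $\ip w\rho<\infty$. In case (b), let $w$ be any strictly positive vector with $\ip w\rho<\infty$.

Suppose that $\ip\eta\rho<1$. Then $u=\eta+\ep w$ satisfies $\ip u\rho<1$ for some $\ep>0$. Let $K$ consist of the admissible densities in $\ell^1(u)$ that vanish off $F$. It is closed in $\ell^1(u)$: in case (a) each $\ga\in\Ga$ is a bounded functional on $\ell^1(u)$, and in case (b) norm convergence implies pointwise convergence.

Moreover, $K$ is a face of $\Adm(\Ga)$. Indeed, if $x$ is a proper convex combination of two nonnegative vectors, then both are bounded by multiples of $x$. Hence $\ext(K)\subset\hat\Ga$. Lemma~\ref{lem:extreme}(a) now gives $\hat\ga\in\hat\Ga$ with $\ip\eta{\hat\ga}\le\ip u{\hat\ga}<1$, contradicting the admissibility of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dominated}]
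A dominated family lies in $Y$. Combine Lemma~\ref{lem:WL}(a) with Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

No vector outside $Y$ can serve as the dominating vector in Theorem~\ref{thm:dominated}. Note that $M_*(\varnothing)=0$, so an empty blocker violates \eqref{eq:duality} whenever $M(\Ga)<\infty$.

\begin{proposition}\label{prop:tails}
Let $w\in\R_{\ge0}^E\setminus Y$. There is a countable family $\Ga$ of objects of the form $w\one_F$, $F\subset E$, such that $0<M(\Ga)<\infty$ and $\hat\Ga=\varnothing$.
\end{proposition}

\begin{proof}
Fix $e_0$ with $w(e_0)>0$, and let $F$ range over $\{e_0\}$ and the cofinite sets. Then
\[
\Adm(\Ga)=\{\rho\ge0:\ w(e_0)\rho(e_0)\ge1,\ \ip w\rho=\infty\}.
\]
The first constraint gives $M(\Ga)>0$. By the uniform boundedness principle, some $\rho\in X_+$ has $\ip w\rho=\infty$, so $M(\Ga)<\infty$. An admissible density remains admissible when its values off $e_0$ are multiplied by $1/2$ or by $3/2$. Hence it is not extreme.
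\end{proof}

Taking $w\equiv1$ in Theorem~\ref{thm:dominated} and Proposition~\ref{prop:tails} gives the following.

\begin{corollary}
The blocker $\hat\Ga$ is reciprocal to $\Ga$ for every family $\Ga$ of subsets of $E$ if and only if $\sum_e\hat\si(e)<\infty$ (when $p>1$), or $\inf_e\si(e)>0$ (when $p=1$).
\end{corollary}

Proposition~\ref{prop:tails} relies on objects that are individually exceptional. One might hope that excluding these, that is, assuming $\Ga\subset Y$, would restore duality. It does not.

\begin{example}[The Binary Tree]\label{ex:tree}
Let $1<p<\infty$. Identify the edges of the rooted binary tree with the nonempty binary words, and let $\si(s)=|s|^{2(p-1)}$, so that $\hat\si(s)=|s|^{-2}$. Write $[s]$ for the set of infinite sequences that begin with $s$. An \emph{$s$-cover} is a set of edges $t$ beginning with $s$, with a bounded number of words of each length, such that the sets $[t]$ cover all but finitely many points of $[s]$. Let $\Ga$ be the family of covers of the empty word.

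Clearly $\Ga\subset Y$. The density $s\mapsto2^{-|s|}$ is admissible and has finite energy, and $\{0,1\}\in\Ga$. So $0<M(\Ga)<\infty$. We claim that $\hat\Ga=\varnothing$.

Suppose $\rho\in\hat\Ga$. For $i=0,1$, let $\rho_i$ be the part of $\rho$ carried by the words beginning with $i$, and let $f_i$ be the infimum of the $\rho$-lengths of $i$-covers. For $a,b\ge0$, the density $a\rho_0+b\rho_1$ is admissible exactly when $af_0+bf_1\ge1$. If $f_0,f_1>0$, then $\rho\pm\ep(\rho_0/f_0-\rho_1/f_1)$ are admissible for small $\ep$, which is impossible. So, say, $f_1=0$. Then $\rho\pm\rho_1$ are admissible, and hence $\rho_1=0$.

A density carried by the words beginning with $0$ is admissible if and only if its value at $0$ is at least $1$ and its shift is admissible; the shift of $\rho$ is $s\mapsto\rho(0s)$. Therefore $\rho(0)=1$ and the shift of $\rho$ is again in $\hat\Ga$. By induction, $\rho$ is the indicator of a ray. But the edges branching off this ray form a member of $\Ga$ of $\rho$-length zero, a contradiction.
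\end{example}

\subsection{Fulkerson's theorem for arbitrary families}\label{sec:general}

In both counterexamples, the extreme points are destroyed by constraints that have no effect on $A(\Ga)$. This suggests the following definition.

\begin{definition}
A \emph{model} of $\Ga$ is a dominated family $\Ga_0$ with $A(\Ga_0)=A(\Ga)$. The Fulkerson blocker of a model is called an \emph{essential blocker} of $\Ga$, and is denoted $\Ga^\flat$. In $\Ga^{\flat\flat}$, the second operation is taken with respect to $(q,\hat\si)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G=(V,E,\si)$ be a countable network, let $1\le p\le\infty$, and let $\Ga\subset\R_{\ge0}^E$ be any family. Then $\Ga$ has an essential blocker, and any two differ by a $*$-exceptional family. Moreover:
\begin{itemize}
\item[(1)] $\Ga^\flat$ is reciprocal to $\Ga$. In particular, if $1<p<\infty$ and $0<\Mod_{p,\si}(\Ga)<\infty$, then
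\[
\Mod_{p,\si}(\Ga)^{1/p}\Mod_{q,\hat\si}(\Ga^\flat)^{1/q}=1,
\]
and the extremal densities are related by \eqref{eq:extremal}.
\item[(2)] $A_*(\Ga^\flat)=\BL(A(\Ga))$ and $A(\Ga)=\BL_*(A_*(\Ga^\flat))$.
\item[(3)] $\Ga^{\flat\flat}\subset\overline\Ga$, up to an exceptional family.
\item[(4)] If $\Delta$ is any family with $A_*(\Delta)=\BL(A(\Ga))$, then $\Ga^\flat\subset\overline\Delta$, up to a $*$-exceptional family.
\end{itemize}
\end{theorem}

\begin{remark}
A dominated family is its own model, so in that case $\Ga^\flat=\hat\Ga$. If $E$ is finite, every family is dominated and only the empty family is exceptional. For finite $E$ and $\Ga$ we thus recover \cite[Theorem 3.7]{ACFP} and its endpoint cases from (1), Fulkerson's theorem from (2) and (3), and the minimality of $\hat\Ga$ noted in \cite{TP} from (4). The closure in (3) is needed even for a single edge, as the open interval $\Ga=(1,2)$ shows.
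\end{remark}

\begin{proof}
Write $A=A(\Ga)$ and $B=\BL(A)$. Since $\Dom(A)=A$, Lemma~\ref{lem:bipolar} gives $\BL_*(B)=A$. By \eqref{eq:dense}, $B$ has a dominated dense subset $\Ga_0$. Then $A(\Ga_0)=\BL_*(\Ga_0)=\BL_*(B)=A$, so models exist. By \eqref{eq:MA}, every model has the same modulus and the same extremal density as $\Ga$. Thus (1) follows from Theorem~\ref{thm:dominated}.

The next step adapts the argument of Fuglede's lemma \cite{Fug}.

\smallskip\noindent\emph{Claim. If $\Ga_0$ is a model and $\eta\in B$, there is $h\in Y_+$ such that $\ip\eta\rho\ge1$ for all $\rho\in\Adm(\Ga_0)$ with $\ip h\rho<\infty$.}
\smallskip

If $p=1$, take $h=\si$; the densities in question then form $A$. Otherwise $q<\infty$, and $B=\BL(\BL_*(\Ga_0))$ is the norm closure of $\co(\Ga_0)+Y_+$, by Lemma~\ref{lem:bipolar}. Choose $\eta_n\in\co(\Ga_0)+Y_+$ with $\|\eta_n-\eta\|_*\le2^{-n}$, and put $h=\sum_n|\eta_n-\eta|$. For $\rho$ as in the Claim,
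\[
1\le\ip{\eta_n}\rho\le\ip\eta\rho+\ip{|\eta_n-\eta|}\rho .
\]
The last term is summable in $n$, so it tends to zero. This proves the Claim.

\smallskip
To prove uniqueness, let $\Ga_0$ and $\Ga_1$ be models, both dominated by a strictly positive $w\in Y$. Their members are bounded functionals on the separable space $\ell^1(w)$. By the Lindel\"of property, there are countable subfamilies $\Ga_i'\subset\Ga_i$ with
\[
\Adm(\Ga_i')\cap\ell^1(w)=\Adm(\Ga_i)\cap\ell^1(w),\qquad i=0,1.
\]
Every model is contained in $B$. Apply the Claim to $\Ga_0$ and each $\eta\in\Ga_1'$, and to $\Ga_1$ and each $\eta\in\Ga_0'$. Let $h\in Y_+$ dominate $w$ and the countably many vectors so obtained. Then
\[
\Adm(\Ga_0)\cap\ell^1(h)=\Adm(\Ga_1)\cap\ell^1(h).
\]
This set is a face of both admissible sets, so $\hat\Ga_0\cap\ell^1(h)=\hat\Ga_1\cap\ell^1(h)$. The objects outside $\ell^1(h)$ form a $*$-exceptional family, and uniqueness follows.

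\smallskip
For (2), let $\Ga^\flat=\hat\Ga_0$. Lemma~\ref{lem:WL}(a) gives $\Adm(\Ga^\flat)\cap Y\subset B$, and $B$ is weakly closed, so $A_*(\Ga^\flat)\subset B$. Conversely, let $\eta\in B$ and take $h$ from the Claim. Then $\eta+\ep h\in\Adm(\Ga^\flat)$ for all $\ep>0$, so $\eta\in A_*(\Ga^\flat)$. The second identity in (2) is now $A=\BL_*(B)$.

\smallskip
For (3), by uniqueness it suffices to examine one model of $\Ga^\flat$. By \eqref{eq:dense}, with $X$ in place of $Y$, some strictly positive $v\in X$ dominates a norm-dense subset $D$ of $\Adm(\Ga)\cap X$. Put
\[
\Ga_v=\Ga\cap\ell^1(v),\qquad \Lambda=\{\rho\in\Adm(\Ga_v):\sup_e\rho(e)/v(e)<\infty\}.
\]
Since $\Ga\setminus\Ga_v$ is exceptional, $D\subset\Lambda\subset A(\Ga_v)=A$. Hence $A_*(\Lambda)=\BL(\Lambda)=B$. As $\Lambda$ is $*$-dominated, it is a model of $\Ga^\flat$, by (2).

Now apply Lemma~\ref{lem:bipolar} with exponent $1$ and weights $v$. It shows that $\Adm(\Lambda)\cap\ell^1(v)$ is the closure of $\co(\Ga_v)+\ell^1(v)_+$ in $\ell^1(v)$. By Lemma~\ref{lem:extreme}(b), $\hat\Lambda\cap\ell^1(v)\subset\overline\Ga$. The rest of $\hat\Lambda$ is exceptional.

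\smallskip
For (4), form $\Delta^\flat$ with respect to $(q,\hat\si)$. By (2), $A(\Delta^\flat)=\BL_*(B)=A$. So $\Delta^\flat$ and $\Ga$ have the same models, and we may take $\Delta^{\flat\flat}=\Ga^\flat$. Now apply (3) to $\Delta$.
\end{proof}

\begin{example}
In Example~\ref{ex:tree}, let $\Ga_0$ consist of the finite members of $\Ga$. These are the finite cuts between the root and infinity. By max-flow min-cut on the tree, $\rho\in\Adm(\Ga_0)$ if and only if there is a probability measure $\nu$ on infinite sequences with $\rho(s)\ge\nu([s])$ for all $s$. If $\rho\in X$, then $\nu$ has no atoms, and so $\rho\in\Adm(\Ga)$. Thus $\Ga_0$ is a model. Although $\hat\Ga$ is empty, $\Ga^\flat$ is the family of all rays from the root.
\end{example}

\section{Blocking Duality for Families of Infinite Objects}\label{sec:examples}

Domination is not necessary for an individual family. We now treat two classes for which the ordinary blocker is reciprocal for all exponents and weights.

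\subsection{Compact families}

\begin{theorem}\label{thm:compact}
If $\Ga$ is compact in the product topology, then $\hat\Ga$ is reciprocal to $\Ga$ for all $1\le p\le\infty$ and all weights.
\end{theorem}

\begin{remark}
This applies to the edge sets separating two vertices in any countable graph, and to the edge covers and the perfect matchings of a locally finite graph. It also covers the rays from a vertex $o$ of a locally finite graph. These have the same admissible set as the compact family of edge sets in which the component of $o$ is infinite.
\end{remark}

\begin{proof}
Let $\rho\in\Adm(\Ga)$, $\eta\in\Adm(\hat\Ga)$ and $t>1$. As $F$ ranges over the finite subsets of $E$, the sets $\{\ga:\ip\ga{t\rho\one_F}>1\}$ form a directed open cover of $\Ga$. So $t\rho\one_F$ is admissible for some finite $F$. Lemma~\ref{lem:WL}(b) applies to finite sets $F$, and gives $t\ip\eta\rho\ge1$. Let $t\downarrow1$ and use Proposition~\ref{prop:criterion}.
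\end{proof}

\subsection{Spanning trees}

Let $G$ be connected, undirected and loopless, with at least two vertices. For a partition $P$ of $V$, let $E_P$ be the set of edges that join different parts. Call $P$ \emph{feasible} if $2\le|P|<\infty$ and each part induces a connected subgraph. Put
\[
\Phi=\Big\{\frac{\one_{E_P}}{|P|-1}:P\text{ feasible}\Big\}.
\]
On finite graphs, the duality between spanning trees and $\Phi$ follows from Chopra \cite{Cho}, or from the tree packing theorem of Tutte \cite{Tut} and Nash-Williams \cite{NW}; see \cite{TP}. The packing theorem fails for countable graphs, as shown by Oxley \cite{Oxl} and by Aharoni and Thomassen \cite{AT}. Its weighted fractional version survives.

\begin{theorem}\label{thm:packing}
A vector $\eta\in\R_{\ge0}^E$ belongs to $\Adm(\Phi)$ if and only if, for every $\ep>0$, there is a random spanning tree $\tau$ of $G$ with
\[
\bP(e\in\tau)\le(1+\ep)\eta(e)\qquad\forall e\in E.
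\]
\end{theorem}

\begin{remark}
One cannot take $\ep=0$. On $K_{2,\aleph_0}$ the constant $\eta\equiv1/2$ belongs to $\Adm(\Phi)$. In a random spanning tree with these marginal bounds, every vertex of degree two would almost surely be a leaf, leaving the other two vertices unconnected.
\end{remark}

\begin{proof}
Every spanning tree has at least $|P|-1$ edges in $E_P$, which gives one implication. Conversely, let $\eta\in\Adm(\Phi)$. Then
\begin{equation}\label{eq:partitions}
\sum_{e\in E_Q}\eta(e)\ge|Q|-1\qquad\text{for every finite partition $Q$ of $V$.}
\end{equation}
To see this for $|Q|\ge2$, contract the connected components of the parts of $Q$, and delete $|Q|-1$ edges from a spanning tree of the quotient. The pieces define a feasible partition $P$ with $|P|=|Q|$ and $E_P\subset E_Q$.

For $T\subset V$, let $E(T)$ be the set of edges with both ends in $T$.

\smallskip\noindent\emph{Step 1. Let $T\subset V$ be finite and nonempty, and let $\rho\in\R_{\ge0}^E$. The infimum of the $\rho$-lengths of finite connected subgraphs containing $T$ is at most}
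\begin{equation}\label{eq:steiner}
\sum_{e\in E(T)}\eta(e)\rho(e)+6\sum_{e\notin E(T)}\eta(e)\rho(e).
\end{equation}

We grow neighborhoods of clusters of $T$, in the spirit of primal-dual algorithms for Steiner trees \cite{GW}. Let $d$ be the path pseudometric defined by $\rho$. For $t>0$, join $x,y\in T$ when $d(x,y)\le t$, and let $P_t$ be the resulting partition of $T$ into components. By Kruskal's algorithm, a minimum spanning tree of $(T,d)$ has exactly $|P_t|-1$ edges longer than $t$. Replacing its edges by almost shortest paths, we see that the infimum is at most $\int_0^\infty(|P_t|-1)\,dt$.

Distinct parts of $P_t$ are at distance greater than $t$. So the neighborhoods $\{x\in V:d(x,C)<t/4\}$, $C\in P_t$, are disjoint. Together with the remainder of $V$, if it is nonempty, they form a partition $Q_t$ with $|Q_t|\ge|P_t|$.

Suppose an edge $e$ with ends $x,y$ lies in $E_{Q_t}$. If $x,y\in T$, then $t<d(x,y)\le\rho(e)$. In general there are two cases. If one end is in the remainder, then $t$ lies between $4d(x,T)$ and $4d(y,T)$, an interval of length at most $4\rho(e)$. If the ends are in different neighborhoods, then $t<t/2+\rho(e)$, so $t<2\rho(e)$. Applying \eqref{eq:partitions} to $Q_t$ and integrating in $t$ gives \eqref{eq:steiner}.

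\smallskip\noindent\emph{Step 2. Let $\delta>0$, and let $\varnothing\ne S\subsetneq T$ be finite sets of vertices. Let $\Delta$ be the family of finite edge sets that join every vertex of $T$ to $S$. There is a random $H(S,T)\in\Delta$, taking finitely many values, with}
\[
\bP(e\in H(S,T))\le(1+\delta)c(e),\qquad c:=\eta\,\big(\one_{E(T)\setminus E(S)}+6\,\one_{E\setminus E(T)}\big).
\]

Deleting $E(S)$ from a finite connected subgraph containing $T$ leaves a member of $\Delta$. So Step 1, applied to $\rho\one_{E\setminus E(S)}$, shows that $\ip c\rho\ge1$ for all $\rho\in\Adm(\Delta)$.

Suppose that $H(S,T)$ does not exist. Then, for each finite $\Delta'\subset\Delta$, a fractional packing of $\Delta'$ with capacities $c$ has value less than $1/(1+\delta)$. By finite linear programming duality, the set
\[
\{\rho\in\Adm(\Delta')\cap[0,1]^E:\ip c\rho\le1/(1+\delta)\}
\]
is nonempty. These sets are compact and decrease as $\Delta'$ grows, so they have a common point. It is admissible for $\Delta$ and has $\ip c\rho<1$, a contradiction.

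\smallskip\noindent\emph{Step 3. Construction of the tree.}
If $V$ is finite, choose a spanning tree inside $H(\{o\},V)$, for any vertex $o$. Otherwise, choose inductively finite sets $\{o\}=T_0\subsetneq T_1\subsetneq\cdots$ with union $V$, such that $H(T_j,T_n)\subset E(T_{n+1})$ for all $j<n$. This is possible because each $H(T_j,T_n)$ takes finitely many values.

Fix $k\ge1$, and let $J$ be uniform on $\{1,\dots,k\}$ and independent of these random sets. Put $n_0=0$ and $n_i=J+(i-1)k$ for $i\ge1$. Then
\[
H=\bigcup_{i\ge1}H(T_{n_{i-1}},T_{n_i})
\]
is connected and spanning. Every edge $e$ belongs to $E(T_{n+1})\setminus E(T_n)$ for exactly one $n$. It can lie in the $i$-th set of the union only if $n_{i-1}\le n<n_i$ or $n=n_i$. The first alternative holds for exactly one $i$. The second holds for at most one $i\ge1$, and this happens with probability at most $1/k$. Hence
\[
\bP(e\in H)\le(1+\delta)(1+6/k)\,\eta(e).
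\]
To extract a spanning tree measurably, enumerate $E$, and let each vertex other than $o$ keep its first edge of $H$ that leads closer to $o$ in $H$. Finally, take $\delta$ small and $k$ large.
\end{proof}

\begin{theorem}\label{thm:trees}
Let $\Ga$ be the family of spanning trees of $G$. For all $1\le p\le\infty$ and all weights, both $\Phi$ and $\hat\Ga$ are reciprocal to $\Ga$.
\end{theorem}

\begin{proof}
The family $\Ga\subset\{0,1\}^E$ is Borel, and $\Phi\subset\Adm(\Ga)$. If $\eta\in\Adm(\Phi)$ and $\rho\in\Adm(\Ga)$, Theorem~\ref{thm:packing} gives $1\le\bE\ip{\one_\tau}\rho\le(1+\ep)\ip\eta\rho$ for every $\ep>0$. So \eqref{eq:WL} holds for $\Phi$.

Let $P$ be feasible. A density that vanishes off $E_P$ is admissible for $\Ga$ exactly when it is admissible for the spanning trees of the quotient graph $G/P$. These trees are finite, so Lemma~\ref{lem:WL}(b) applies with $F=E_P$. It shows that $\Adm(\hat\Ga)\subset\Adm(\Phi)$, so \eqref{eq:WL} holds for $\hat\Ga$ as well. Now use Proposition~\ref{prop:criterion}.
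\end{proof}

\section{Optimal bounds for randomly weighted graphs}\label{sec:random}

Let $\Ga$ be a family of nonzero, finitely supported objects whose positive usages are all at least $N>0$. Let $\si\in\R_{>0}^E$ be random, and assume that for each finite $F\subset E$ the survival function $t\mapsto\bP(\si(e)\ge t(e)\ \forall e\in F)$ is log-concave on $\R_{\ge0}^F$. Then $m=\bE\si$ is finite. Densities may be truncated to the compact set $\Adm(\Ga)\cap[0,1/N]^E$, so $\Mod_{p,\si}(\Ga)$ is lower semicontinuous in $\si$, and hence measurable.

In the finite setting, it is shown in \cite[Theorem 8.4]{ACFP} that
\begin{equation}\label{eq:old}
\bE\Mod_{p,\si}(\Ga)\ge\frac{N^p}{\sum_em(e)}\Mod_{p,m}(\Ga)^2,\qquad1\le p\le2.
\end{equation}
For a path of $n$ edges with independent exponential weights of mean one, the right-hand side is $n^{1-2p}$. The next theorem gives the exact value in this example, which has order $1/n$ for $p<2$. It also covers $p>2$.

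Let $\xi_1,\xi_2,\dots$ be independent exponential variables of mean one, independent of $\si$. For $s>-1$ let $g(s)=\bE\xi_1^s$, the value of Euler's gamma function at $1+s$. Put $\alpha=p-1$ and
\[
c_{p,n}=\frac1{g(\alpha)}\,\bE\Big[\Big(\frac1n\sum_{i=1}^n\xi_i^{-\alpha}\Big)^{-1}\Big].
\]

\begin{theorem}\label{thm:random}
Under these assumptions, the following hold.
\begin{itemize}
\item[(a)] If $1\le p\le2$ and every object uses at most $n$ edges, then
\[
\bE\Mod_{p,\si}(\Ga)\ge c_{p,n}\,N^{2-p}\Mod_{2,m}(\Ga).
\]
\item[(b)] If $1\le p<2$, then, reading the fraction as $1$ when $p=1$,
\[
\bE\Mod_{p,\si}(\Ga)\ge\frac{\sin(\pi\alpha)}{\pi\alpha}\,N^{2-p}\Mod_{2,m}(\Ga).
\]
\item[(c)] If $2<p<\infty$, then
\[
g(-1/\alpha)^{-\alpha}\Mod_{p,m}(\Ga)\le\bE\Mod_{p,\si}(\Ga)\le\Mod_{p,m}(\Ga).
\]
\end{itemize}
All the constants are optimal, already on finite graphs. For $p=2$, no positive constant independent of $n$ is possible in {\rm(a)}.
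\end{theorem}

\begin{remark}
For finite families, the case $p=1$ is due to Lov\'asz \cite{Lov}, extending Lyons, Pemantle and Peres \cite{LPP}; see \cite[Theorem 8.3]{ACFP}. We follow their idea of sharing the weights among the objects. We also use \cite[Lemma 9]{Lov}: if a positive random vector $(W_1,\dots,W_k)$ has a log-concave survival function, then
\begin{equation}\label{eq:lovasz}
\bE\min_iW_i\ge\Big(\sum_i\frac1{\bE W_i}\Big)^{-1}.
\end{equation}
The additional ingredient is \eqref{eq:minstable}, which writes the $p$-modulus of a single object as an expected minimum.
\end{remark}

\begin{proof}
Let $W=(W_1,\dots,W_k)$, $k\le n$, be as in \eqref{eq:lovasz} and independent of $(\xi_i)$. Put
\[
\Psi(W)=\min\Big\{\sum_iW_ix_i^p:x\ge0,\ \sum_ix_i\ge1\Big\}.
\]
This equals $(\sum_iW_i^{-1/\alpha})^{-\alpha}$ if $\alpha>0$, and $\min_iW_i$ if $\alpha=0$. A minimum of independent exponential variables is exponential, with the sum of the rates. So, given $W$, the variable $\min_iW_i\xi_i^\alpha$ has the law of $\Psi(W)\xi_1^\alpha$. Hence
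\begin{equation}\label{eq:minstable}
g(\alpha)\Psi(W)=\bE\big[\min_iW_i\xi_i^\alpha\ \big|\ W\big].
\end{equation}
Let $s=\sum_i1/\bE W_i$, let $a_i=1/(s\,\bE W_i)$ for $i\le k$, and let $a_i=0$ for $k<i\le n$. Rescaling coordinates preserves log-concavity, so we can apply \eqref{eq:lovasz} conditionally on $(\xi_i)$. This gives
\begin{equation}\label{eq:single}
\bE\Psi(W)\ge\frac1{s\,g(\alpha)}\,\bE\Big[\Big(\sum_{i=1}^na_i\xi_i^{-\alpha}\Big)^{-1}\Big]\ge\frac{c_{p,n}}s.
\end{equation}
The last step holds because the expectation is a convex symmetric function of $a$ on the simplex, and so is least at the uniform vector.

To prove (a), let $\eta=\sum_\ga\mu(\ga)\ga\in\co(\Ga)$, with all coefficients positive. For $\ga$ in this sum and $e$ in its support, put $W^\ga_e=\si(e)\ga(e)^{1-p}/\eta(e)$. Every admissible $\rho$ satisfies
\[
\sum_e\si(e)\rho(e)^p\ge\sum_\ga\mu(\ga)\sum_{e:\ga(e)>0}W_e^\ga\,(\ga(e)\rho(e))^p\ge\sum_\ga\mu(\ga)\Psi(W^\ga).
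\]
Since $p\le2$, the sum $s_\ga=\sum_{e:\ga(e)>0}1/\bE W_e^\ga$ is at most $N^{p-2}\sum_e\ga(e)\eta(e)/m(e)$. By \eqref{eq:single} and Jensen's inequality,
\[
\bE\Mod_{p,\si}(\Ga)\ge\frac{c_{p,n}}{\sum_\ga\mu(\ga)s_\ga}\ge c_{p,n}N^{2-p}\Big(\sum_e\frac{\eta(e)^2}{m(e)}\Big)^{-1}.
\]
Optimizing over $\eta$ by \eqref{eq:co} proves (a).

For $p<2$, Jensen's inequality and Euler's reflection formula give
\[
c_{p,n}\ge\frac1{g(\alpha)g(-\alpha)}=\frac{\sin(\pi\alpha)}{\pi\alpha}\qquad\text{for all }n.
\]
Each $\eta\in\co(\Ga)$ involves finitely many objects, so the same argument proves (b).

For (c), put $r=1/\alpha\in(0,1)$. We need the classical comparison with the exponential law,
\begin{equation}\label{eq:moment}
\bE[\si(e)^{-r}]\le g(-r)\,m(e)^{-r}.
\end{equation}
To check it, let $D(t)=\bP(\si(e)\ge t)-\exp(-t/m(e))$. Then $\int_0^\infty D=0$. By log-concavity, there is $0<t_0<\infty$ with $D\ge0$ a.e.\ before $t_0$ and $D\le0$ a.e.\ after it. The right side of \eqref{eq:moment} minus the left side is therefore
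\[
\int_0^\infty rt^{-r-1}D(t)\,dt\ge rt_0^{-r-1}\int_0^\infty D(t)\,dt=0.
\]
For $\eta\in\co(\Ga)$, the inequalities of H\"older and Jensen now give
\[
\bE\Mod_{p,\si}(\Ga)\ge\bE\Big[\Big(\sum_e\si(e)^{-r}\eta(e)^q\Big)^{-\alpha}\Big]\ge g(-r)^{-\alpha}\Big(\sum_em(e)^{-r}\eta(e)^q\Big)^{-\alpha}.
\]
The lower bound in (c) follows from \eqref{eq:co}. The upper bound follows by taking the expected energy of a fixed admissible density, and is attained by deterministic weights.

For optimality of the lower bounds, let $\Ga$ be a single path of $n$ edges, with independent exponential weights of mean one. Then \eqref{eq:lovasz} is an equality where we used it, and $a$ is uniform. So equality holds in (a). By the law of large numbers, $(\frac1n\sum_i\xi_i^{-\alpha})^{-1}$ tends to $1/g(-\alpha)$ if $p<2$, and to $0$ if $p=2$. These variables are at most $\frac1n\sum_i\xi_i^\alpha$, hence bounded in $L^2$, so their expectations converge as well. This settles (b) and the claim about $p=2$. For $p>2$,
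\[
\frac{\Mod_{p,\si}(\Ga)}{\Mod_{p,m}(\Ga)}=\Big(\frac1n\sum_e\si(e)^{-r}\Big)^{-\alpha}\longrightarrow g(-r)^{-\alpha}.
\]
The ratio is at most $\frac1n\sum_e\si(e)$, so again the expectations converge.
\end{proof}

\end{document}
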